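# Sharp Path Length Bounds for Replicator Dynamics and Entropic Mirror Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total distance traveled by the replicator dynamics, entropic mirror descent and the entropic proximal method on an arbitrary convex potential. Whenever the potential attains its minimum, we prove that every orbit has finite Fisher–Rao length. The bound involves only the dimension and the orbit's Kullback–Leibler radius, and it needs no growth, nondegeneracy or Łojasiewicz assumption. In contrast to Euclidean gradient descent, however, the diameter of an orbit does not control its length. On the simplex with $n$ actions, the worst-case length from initial points with all coordinates at least $\delta$ has exact order $(\log^*(1/\delta))^{n-2}$, where $\log^*$ is the iterated logarithm.

Both upper bounds come from a geometric theorem that is not tied to these dynamics: a bounded positive sequence which approaches each of its later terms monotonically in relative entropy, or in a Tsallis divergence of order in $(0,2]$, has finite length.

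## I. Introduction

Multiplicative updates are a standard way to distribute a resource without leaving the feasible set. They appear as the replicator dynamics in game theory [1], as entropic mirror descent in optimization [2], and as basic algorithms for channel capacity and market equilibrium. When these updates descend a convex potential, their limits are well understood. Much less is known about the total amount of reallocation on the way there. One would like to know *a)* whether every orbit has finite length; *b)* whether this length can be bounded independently of the potential; and *c)* how it depends on the initial condition.

For Euclidean gradient flows, the answers go back to Manselli and Pucci [3]: the length of a steepest descent curve of a convex function is at most its diameter times a dimensional constant. The reason is that such curves are *self-contracted*, meaning that they approach each of their later points monotonically [4], [5]. The same bound holds for gradient and proximal-gradient iterations [6], [7]. Bounded self-contracted curves are also rectifiable in finite-dimensional normed spaces [8], in complete Riemannian manifolds [9], and in broad classes of metric spaces [10], [11].

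These results do not cover multiplicative updates, whose natural Lyapunov function is the Kullback–Leibler (K-L) divergence [12]–[14]. This divergence satisfies no triangle inequality and is singular at the boundary, where minimizers often lie. Its monotonicity proves convergence, but a convergent method may still travel an infinite distance, as Nesterov's flow does [15]. For general mirror maps, even convergence can fail [16].

The closest results in the entropic setting use inequalities of Kurdyka–Łojasiewicz type. Chen and So [17] prove convergence of the iterates for subanalytic objectives, and Chen, Fan and So [18] prove finite length of mirror flows for definable objectives. These results do not need convexity, but their estimates depend on the objective. Moreover, smooth convex functions need not satisfy a Kurdyka–Łojasiewicz inequality [19]. To our knowledge, questions (a)–(c) have remained unanswered for general convex potentials.

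We answer all three. The answer to (a) and (b) is positive in both continuous and discrete time (Theorem 1). The answer to (c) differs from the Euclidean one: with three or more actions, orbits in the simplex can be arbitrarily long, even for real-analytic potentials. Their worst-case length has exact order $(\log^*(1/\delta))^{n-2}$ in the smallest allowed initial coordinate $\delta$ (Theorems 2 and 3).

The main tool is a rectifiability theorem for sequences that are self-contracted with respect to a divergence (Theorem 4). Its proof adapts the combinatorial method of Zolotov [10] to a setting without a triangle inequality.

*Notational Conventions.* We write $\Delta_n$ for the probability simplex in $\mathbb R^n$, $\Delta_n^\circ$ for its relative interior, and $e_i$ for its vertices. Logarithms and square roots of vectors are taken coordinatewise. The $k$-fold exponential is $\exp_k$, and $\log^* z$ is the least $k\ge0$ with $z\le\exp_k(1)$. The symbol $C_n$ denotes a constant that depends only on $n$ and may change from line to line.

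## II. System Model

Let $X$ be the intersection of $\mathbb R^n_+$ with an affine subspace whose direction space is $V$, and assume that $X$ contains a positive point. The main examples are simplices, products of simplices and the whole orthant. The *potential* $F\colon X\to\mathbb R$ is convex and continuous. Whenever its gradient is used, $F$ is assumed differentiable at the positive points of $X$. All orbits start at a positive point.

The K-L divergence is
$$D(y,x)=\sum\nolimits_i\varphi(y_i,x_i),\qquad \varphi(b,a)=b\log(b/a)-b+a. \tag{1}$$
The inequality $\log z\le z-1$ gives
$$(\sqrt b-\sqrt a)^2\le\varphi(b,a)\le (b-a)^2/a. \tag{2}$$

### A. Continuous Time

An orbit of the *entropic flow* is a positive $C^1$ curve $x_t$ in $X$ such that
$$\tfrac{d}{dt}\log x_t+\nabla F(x_t)\ \perp\ V. \tag{3}$$
For $X=\Delta_n$, this is the replicator equation
$$\dot x_i=x_i\big(\langle x,\nabla F(x)\rangle-\partial_iF(x)\big). \tag{4}$$

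### B. Discrete Time

*Entropic mirror descent* is the iteration
$$x_{t+1}=\arg\min\nolimits_{y\in X}\{\eta_t\langle\nabla F(x_t),y\rangle+D(y,x_t)\}. \tag{5}$$
For (5) we always make the usual relative smoothness assumption [14]: the function $L\sum_i x_i\log x_i-F(x)$ is convex on $X$ for some $L>0$, and $0<\eta_t\le1/L$.

The *entropic proximal method* allows arbitrary steps $\eta_t>0$ and nonsmooth potentials:
$$x_{t+1}=\arg\min\nolimits_{y\in X}\{\eta_tF(y)+D(y,x_t)\}. \tag{6}$$

We use the three-point inequality [20]. It states that if $G$ is convex and continuous on $X$, and $x^+$ minimizes $G+D(\cdot,x)$ over $X$, then $x^+$ is positive and
$$G(y)+D(y,x)\ge G(x^+)+D(x^+,x)+D(y,x^+)\quad\text{for all }y\in X. \tag{7}$$

### C. Path Length

Let $H(x,y)=\|\sqrt x-\sqrt y\|_2$ be the Hellinger distance, so that $H(x,y)^2\le D(y,x)$ by (2). The *length* of an orbit is
$$\ell(x)=\sup_{t_0<\dots<t_T}\ \sum\nolimits_{k=1}^{T}H(x_{t_{k-1}},x_{t_k}).$$
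For $C^1$ curves, this is half the Fisher–Rao length. Replacing $H$ by the $\ell^1$ distance gives the *total variation* $\mathrm{TV}(x)$. On the simplex, Cauchy–Schwarz gives $\mathrm{TV}(x)\le2\ell(x)$.

## III. Path Length Analysis

### A. Self-Contracted Orbits

**Definition 1.** A positive curve or sequence $(x_t)$ is *self-contracted* with respect to $D$ if
$$D(x_u,x_s)\le D(x_u,x_t)\quad\text{whenever }t\le s\le u.$$

**Proposition 1.** *Every orbit of (3), (5) or (6) is self-contracted, and it is bounded if $F$ attains its minimum. In discrete time, there are moreover functions $A_t\colon X\to\mathbb R$ such that $A_t$ and $D(\cdot,x_t)-A_t$ are convex and nonnegative, and*
$$A_t(x_u)\ge A_t(x_{t+1})+D(x_u,x_{t+1})\quad\text{for all }u>t. \tag{8}$$

*Proof.* Along (3), we have $\frac{d}{dt}F=-\sum_i\dot x_i^2/x_i\le0$. For every $y\in X$, we also have
$$\tfrac{d}{dt}D(y,x_t)=\langle\nabla F(x_t),y-x_t\rangle\le F(y)-F(x_t).$$
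This is the Lyapunov estimate of [12] and [13, App. A]. Taking $y=x_u$ shows that the orbit is self-contracted.

In discrete time, we follow the Euclidean argument of [7]. For (6), let $A_t=D(\cdot,x_t)$. For (5), let
$$A_t(y)=D(y,x_t)-\eta_t\big[F(y)-F(x_t)-\langle\nabla F(x_t),y-x_t\rangle\big].$$
This is the Bregman divergence of the convex function $\sum_i y_i\log y_i-\eta_tF(y)$, so it has the stated convexity and sign properties. In both cases, (7) becomes
$$\eta_tF(y)+A_t(y)\ge\eta_tF(x_{t+1})+A_t(x_{t+1})+D(y,x_{t+1}).$$
Taking $y=x_t$ gives $F(x_{t+1})\le F(x_t)$. For any $y$ with $F(y)\le F(x_{t+1})$, we then get
$$D(y,x_t)\ge A_t(y)\ge A_t(x_{t+1})+D(y,x_{t+1})\ge D(y,x_{t+1}).$$
The choice $y=x_u$ proves (8) and self-contractedness.

Finally, if $y$ minimizes $F$, then $D(y,x_t)$ is nonincreasing for all three dynamics, so the orbit is bounded. ∎

### B. Finite Length

Our first result answers (a) and (b). It is proved in Appendix A.

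**Theorem 1.** *Every orbit of (3), (5) or (6) satisfies*
$$\ell(x)\le C_n\sup\nolimits_t\sqrt{D(x_t,x_0)}.$$
*In particular, if $F$ attains its minimum on $X$, then every orbit has finite length.*

*Remark 1.* For the replicator equation, $2\ell(x)=\int_0^\infty\sigma_t\,dt$, where $\sigma_t$ is the standard deviation of the marginal costs $\partial_iF(x_t)$ under $x_t$. The energy identity gives only $\int\sigma_t^2\,dt<\infty$.

*Remark 2.* If $X=\mathbb R^n_+$, then $w=\sqrt x$ follows the Euclidean gradient flow of $\frac14F(w_1^2,\dots,w_n^2)$. This function is in general not convex. Theorem 1 nevertheless shows that its bounded positive orbits have finite Euclidean length.

The Blahut–Arimoto algorithm is (5) with $\eta_t=L=1$ [21]. So is proportional response in a linear Fisher market with positive utilities [22]. With uniform initialization and total mass one, both have $D(x_t,x_0)\le\log n$. Hence:

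**Corollary 1.** *Started from the uniform input, the Blahut–Arimoto iterates of every finite channel with $n$ inputs have length at most $C_n\sqrt{\log n}$. The same bound holds for proportional response with $n$ buyer–good pairs and total budget one, when each buyer starts by splitting its budget equally.*

## IV. Initial Conditions and Worst-Case Length

From now on, $X=\Delta_n$ with $n\ge2$, and $0<\delta\le1/n$. If all initial coordinates are at least $\delta$, Theorem 1 bounds the length by $C_n\sqrt{\log(1/\delta)}$. The true dependence on $\delta$ is much weaker, but it does not vanish.

### A. Upper Bound

**Theorem 2.** *Every orbit of (4), (5) or (6) in $\Delta_n$ whose initial coordinates are at least $\delta$ satisfies*
$$\ell(x)\le C_n\big(\log^*(1/\delta)\big)^{n-2}.$$

The proof is in Appendix B. It cuts the orbit into arcs to which the bound of Theorem 1 applies, and then counts these arcs. At each scale, two coordinates need only a bounded number of labels, while each of the other $n-2$ needs about $\log^*(1/\delta)$.

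### B. Lower Bound

**Theorem 3.** *For every $n\ge2$ and $0<\delta\le1/n$, there are a real-analytic convex potential and an initial point with all coordinates at least $\delta$ such that the orbit of (4) satisfies*
$$2\ell(x)\ge\mathrm{TV}(x)\ge\frac12\left(\frac{\log^*(1/\delta)}{24n}\right)^{n-2}.$$
*The same holds for (5) and (6) with every sufficiently small constant step.*

The proof is in Appendix C. Theorems 2 and 3 determine the worst-case length of all three dynamics up to a factor depending only on $n$.

*Remark 3.* The simplex has Hellinger diameter $\sqrt2$. For $n\ge3$, the K-L radius in Theorem 1 therefore cannot be replaced by the orbit's diameter. It also follows that these orbits need not be self-contracted for the Hellinger distance or for any fixed norm, since [5] and [8] would then bound their length independently of $\delta$.

## V. An Explicit Example

The mechanism behind Theorem 3 is visible with three actions. Write the state as $((1-z)p,(1-z)(1-p),z)$. We want $p$ to cross $N$ times between $1/4$ and $3/4$.

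Each crossing is driven by a linear cost, and convexity forbids the orbit from ever returning to a higher value of that cost. The next crossing reverses the progress made in $p$, so an increase in $z$ must compensate. If $z$ is about to reach a small value $b$, its coefficient in the cost must have size about $1/b$. That coefficient multiplies $z$ by $e^{\Theta(1/b)}$ during the crossing, so $z$ has to start exponentially far below $b$.

Concretely, the construction of Lemma 6 starts crossing $r$ at $z=b_{r-1}$, where
$$b_N=\tfrac12,\qquad b_{r-1}=\tfrac14\,b_r\,3^{-16/b_r}.$$
Thus $b_{N-1}\approx6.7\times10^{-17}$ and $\log(1/b_{N-2})\approx2.6\times10^{17}$. Each extra crossing costs one more exponential, which explains the iterated logarithm. A fourth action can reset the third and replay the whole sequence $N$ times, and this explains the exponent $n-2$.

## VI. Conclusions and Future Directions

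We have shown that bounded orbits of multiplicative learning on a convex potential have finite length, with a bound independent of the potential. On the simplex, we have also found the exact order of the worst-case length in terms of the initial condition.

Our bounds are not sharp in the dimension. The constant $C_n$ comes from Ramsey's theorem and is far larger than the Euclidean bound $2^{O(n\log n)}$ of [3], [6]. Finding its true growth is the main remaining question. It would also be interesting to find the analogues of Theorems 2 and 3 for Tsallis divergences.

## Appendix A: Rectifiability of Self-Contracted Sequences

In this appendix only, fix $q\in(0,2]$ and let
$$D(y,x)=\sum\nolimits_i\varphi(y_i,x_i),\qquad\varphi(b,a)=\int_a^b(b-z)z^{q-2}\,dz.$$
The case $q=1$ is (1), and $q=2$ is half the squared Euclidean distance. Put $\kappa=\sqrt{q/2}\le1$.

**Theorem 4.** *There is a constant $C_{n,q}$ such that every self-contracted sequence $x_0,\dots,x_T$ in $(0,\infty)^n$ satisfies*
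$$\sum\nolimits_{t=1}^T\sqrt{D(x_t,x_{t-1})}\le C_{n,q}\max\nolimits_u\sqrt{D(x_u,x_0)}.$$

We first show that $\sqrt D$ grows by a definite amount along aligned triples. We then find such growth in every large set of times, and finally sum it.

Define the *type* of an ordered pair $(a,b)$ of positive vectors to be the set $\{i:b_i\ge a_i\}$ together with the least index $j$ that maximizes $\varphi(b_j,a_j)$. There are at most $n2^n$ types.

**Lemma 1.** *If $(a,b)$ and $(b,c)$ have the same type, then*
$$\sqrt{D(c,a)}\ge\sqrt{D(c,b)}+(\kappa/n)\sqrt{D(b,a)}.$$

*Proof.* First let $a,b,c$ be scalars, with $b$ between $a$ and $c$. Write $\varphi(y,z)=(y-z)^2Q(y,z)$, where
$$Q(y,z)=\int_0^1(1-s)\big(z+s(y-z)\big)^{q-2}ds$$
is nonincreasing in $y$. As $z$ moves away from $y$, the function $\sqrt{\varphi(y,z)}$ increases at rate $z^{q-2}/(2\sqrt{Q(y,z)})$. With $I$ the interval between $a$ and $b$, this gives
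$$\sqrt{\varphi(c,a)}-\sqrt{\varphi(c,b)}=\int_I\frac{z^{q-2}\,dz}{2\sqrt{Q(c,z)}},\qquad\sqrt{\varphi(b,a)}=\int_I\frac{z^{q-2}\,dz}{2\sqrt{Q(b,z)}}.$$
If $a\le b\le c$, then $Q(c,z)\le Q(b,z)$. If $c\le b\le a$ and $z\in I$, then
$$Q(c,z)\le Q(0,z)=z^{q-2}/q,\qquad Q(b,z)\ge Q(z,z)=z^{q-2}/2.$$
In either case $Q(c,z)\le\kappa^{-2}Q(b,z)$, so $\sqrt{\varphi(c,a)}\ge\sqrt{\varphi(c,b)}+\kappa\sqrt{\varphi(b,a)}$.

For vectors of the same type, this applies to every coordinate. Square these inequalities and add them, keeping the cross term only for the common index $j$. That index carries at least a fraction $1/n$ of both $D(c,b)$ and $D(b,a)$. Hence
$$D(c,a)\ge D(c,b)+\frac{2\kappa}{n}\sqrt{D(c,b)D(b,a)}+\kappa^2D(b,a),$$
and the claim follows. ∎

For $t\le u$, define
$$r(t,u)=\sqrt{D(x_u,x_t)},\qquad R(t,u)=\max_{t\le w\le u}r(t,w).$$
Self-contractedness says that $r(t,u)$ is nonincreasing in $t$. Consequently,
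$$R(t,t)=0,\qquad R(t',u')\le R(t,u)\ \text{ whenever }[t',u']\subseteq[t,u]. \tag{9}$$
Put $\theta=\kappa/(2n)\le1/2$. Call a triple $t<s<u$ *straight* if
$$R(t,u)\ge R(s,u)+\theta R(t,s).$$

**Lemma 2.** *There is an integer $m=m(n)$ such that every set of $m$ times contains a straight triple.*

*Proof.* For each $t<u$, choose $w(t,u)\in[t,u]$ attaining the maximum in $R(t,u)$. Color the triple $t<s<u$ by the type of $(x_{w(t,s)},x_{w(s,u)})$. By Ramsey's theorem, for a suitable $m(n)$, any $m$ times contain $t_1<t_2<t_3<t_4$ whose triples all have the same color.

Let $w_i=w(t_i,t_{i+1})$. Lemma 1 gives
$$r(w_1,w_3)\ge r(w_2,w_3)+2\theta\,r(w_1,w_2).$$
Since $t_i\le w_i\le t_{i+1}$, self-contractedness yields
$$\begin{aligned}
r(w_1,w_3)&\le r(t_1,w_3)\le R(t_1,t_4),\\
r(w_2,w_3)&\ge r(t_3,w_3)=R(t_3,t_4),\\
r(w_1,w_2)&\ge r(t_2,w_2)=R(t_2,t_3).
\end{aligned}$$
Therefore $R(t_1,t_4)\ge R(t_3,t_4)+2\theta R(t_2,t_3)$.

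If $R(t_1,t_3)\le2R(t_2,t_3)$, then $(t_1,t_3,t_4)$ is straight. Otherwise,
$$R(t_1,t_3)-R(t_2,t_3)\ge\tfrac12R(t_1,t_3)\ge\theta R(t_1,t_2),$$
and $(t_1,t_2,t_3)$ is straight. ∎

The next lemma is a version of Zolotov's weighted-sum argument [10]. His argument uses the triangle inequality, whereas this one needs only (9).

**Lemma 3.** *With $\varepsilon=\theta/(4m)$, we have*
$$\sum\nolimits_{t=1}^TR(t-1,t)\le2m\,\theta^{-1}\varepsilon^{-m}R(0,T).$$

*Proof.* For $t=T,T-1,\dots,0$, we maintain a list $T=s_1>\dots>s_k=t$ that contains no straight triple. By Lemma 2, $k<m$. To this list we assign
$$\Phi=\sum_{b=2}^k\varepsilon^bK_b,\qquad K_b=\sum_{a<b}\big[R(s_b,s_a)-R(s_{b-1},s_a)\big].$$
Every bracket is nonnegative by (9). The sum $\sum_bK_b$ telescopes to $\sum_{a<k}R(s_k,s_a)$, so $0\le\Phi\le mR(0,T)$. It suffices to pass from $t$ to $t-1$ while increasing $\Phi$ by at least $\frac12\theta\varepsilon^mR(t-1,t)$.

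If appending $t-1$ creates no straight triple, append it. The new term satisfies $K_{k+1}\ge R(t-1,t)$, which is enough.

Otherwise, let $j$ be the least index such that $(t-1,s_j,s_i)$ is straight for some $i<j$. Replace the list by $s_1,\dots,s_{j-1},t-1$. This list has no straight triple, by the minimality of $j$. The terms $K_b$ with $b<j$ are unchanged, and $K_j$ increases by
$$G=\sum_{a<j}\big[R(t-1,s_a)-R(s_j,s_a)\big]\ge\theta R(t-1,s_j).$$
The terms with $b>j$ disappear. Their unweighted sum is
$$\sum_{a<j}\big[R(s_k,s_a)-R(s_j,s_a)\big]+\sum_{j\le a<k}R(s_k,s_a)\le G+mR(t-1,s_j)\le\frac{2m}{\theta}G.$$
Thus $\Phi$ increases by at least
$$\varepsilon^jG-\varepsilon^{j+1}\frac{2m}{\theta}G=\tfrac12\varepsilon^jG\ge\tfrac12\theta\varepsilon^mR(t-1,t).\qquad∎$$

*Proof of Theorem 4.* We have $R(t-1,t)=\sqrt{D(x_t,x_{t-1})}$ and $R(0,T)=\max_u\sqrt{D(x_u,x_0)}$, so the theorem is Lemma 3. ∎

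*Proof of Theorem 1.* By Proposition 1, every finite increasing sample of the orbit that includes $x_0$ is self-contracted. Apply Theorem 4 with $q=1$ and use $H^2\le D$. If the orbit is bounded, then $\sup_tD(x_t,x_0)$ is finite. ∎

## Appendix B: The Iterated-Logarithm Upper Bound

We return to the divergence (1). The iterated logarithm enters through a one-dimensional coloring lemma.

**Lemma 4.** *Let $0<\varepsilon\le1\le\Lambda$. Suppose that $y_1,\dots,y_N\in(0,1]$ satisfy $\varphi(y_k,y_j)\le\Lambda$ for all $j<k$. Then the indices can be colored with at most $1/\varepsilon+\log^*(\Lambda/\varepsilon)+3$ colors so that $\varphi(y_k,y_j)\le\varepsilon$ whenever $j<k$ have the same color. If all $y_k>\varepsilon$, then $1/\varepsilon$ colors suffice.*

*Proof.* Color each term above $\varepsilon$ by the interval $(i\varepsilon,(i+1)\varepsilon]$ that contains it. This uses at most $1/\varepsilon$ colors, and (2) gives the required bound. Discard these terms, and use new colors for the rest.

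Set $B_0=1$, $B_{l+1}=B_le^{B_l}$ and $a_l=\varepsilon/B_l$. Then $B_l\ge\exp_l(1)$. Say that $y$ has *level* $l$ if $a_{l+1}<y\le a_l$. We need two facts.

First, suppose that $y'$ has level $l$ and $y$ has level at least $l$. Then $\varphi(y,y')\le\varepsilon$. Indeed, if $y\le y'$, then $\varphi(y,y')\le y'\le\varepsilon$. If $y>y'$, then
$$\varphi(y,y')\le y\log(y/y')\le a_l\log(a_l/a_{l+1})=\varepsilon.$$

Second, suppose that $y$ has level $l$ and $y'$ has level $l+g$ with $g\ge3$. Then
$$\varphi(y,y')\ge\varphi(a_{l+1},a_{l+g})\ge\varepsilon\,\frac{B_{l+g-1}-1}{B_{l+1}}\ge\varepsilon\big(e^{B_{l+g-2}}-1\big)>\varepsilon B_{g-2}.$$
Hence, for $j<k$, the level of $y_j$ exceeds that of $y_k$ by at most $\log^*(\Lambda/\varepsilon)+2$.

Now color $k$ by the maximal level among the terms up to $k$, minus the level of $y_k$. By the second fact, this uses at most $\log^*(\Lambda/\varepsilon)+3$ colors. The running maximum is nondecreasing. So if $j<k$ have the same color, the level of $y_k$ is at least that of $y_j$, and the first fact applies. ∎

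*Proof of Theorem 2.* Put $\lambda=\log^*(1/\delta)\ge1$, $\varepsilon=1/(20n)$ and $\omega=1/100$. Let $x_0,\dots,x_T$ be an initial segment of a discrete orbit, or a finite sample of a continuous one. For $t\le u$,
$$D(x_u,x_t)\le D(x_u,x_0)\le1/\delta. \tag{10}$$

Define $h(x)=1-\max_ix_i$. Since $\sqrt{h(x)}=\min_i\|(\sqrt{x_l})_{l\ne i}\|_2$, we have
$$|\sqrt{h(x)}-\sqrt{h(y)}|\le H(x,y). \tag{11}$$
Call a step $x\to x'$ a *switch* if $h(x),h(x')\le\omega$ and the largest coordinates of $x$ and $x'$ have different indices. Every other step satisfies
$$H(x,x')\le15\big(\sqrt{h(x)}+\sqrt{h(x')}\big). \tag{12}$$
If $h(x)$ or $h(x')$ exceeds $\omega$, this follows from $H\le\sqrt2$. Otherwise both points have the same largest index $i$, and it follows from $H(x,e_i)^2\le2h(x)$.

*Step 1: Cutting the orbit.* Let $t_0=0$. Given $t_k$, put $z_k=x_{t_k}$ and $h_k=h(z_k)$. Let $t_{k+1}$ be the first later time with $D(x_t,z_k)\ge h_k/4$, and stop if there is none. These times cut the sequence into blocks.

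By Theorem 4, the block starting at $z_k$ has length at most $C_n\sqrt{h_k}$. By (11), $\sqrt h\le\frac32\sqrt{h_k}$ on that block. Applying (12) to the steps between blocks gives
$$\ell(x)\le C_n\sum\nolimits_k\sqrt{h_k}+\sqrt2\,\#\{\text{switches}\}. \tag{13}$$
Also, (11) gives $\sqrt{h_k}\le\sqrt{h_{k-1}}+H(z_k,z_{k-1})\le3\sqrt{D(z_k,z_{k-1})}$. Self-contractedness then yields
$$D(z_k,z_j)\ge h_k/9\quad\text{for all }j<k. \tag{14}$$

*Step 2: Counting blocks.* Fix an integer $r\ge0$ and distinct indices $i,i'$. Consider those $k$ for which $2^{-r-1}<h_k\le2^{-r}$ and the largest and second largest coordinates of $z_k$ are $i$ and $i'$. Set $y_k=2^rz_k$. By (10), (14) and homogeneity,
$$1/18<D(y_k,y_j)\le2^r/\delta\quad\text{for }j<k\text{ in this class}.$$

We color each coordinate separately, so that two points with the same color contribute at most $\varepsilon$ to $D(y_k,y_j)$ in that coordinate.

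- Coordinate $i$ is at least $1/n$ and ranges over an interval of length $1/2$. By (2), subintervals of length $\varepsilon$ give a coloring with at most $1/\varepsilon$ colors.
- Coordinate $i'$ lies in $(1/(2n),1]$, so Lemma 4 needs at most $1/\varepsilon$ colors.
- Each of the remaining $n-2$ coordinates lies in $(0,1]$. Lemma 4 with $\Lambda=2^r/\delta$ needs at most $C_n(\lambda+r)$ colors. Here we use $\log^*(ab)\le1+\max\{\log^*a,\log^*b\}$.

Two points with the same colors in all coordinates would have $D(y_k,y_j)\le n\varepsilon<1/18$, which is impossible. The class therefore has at most $C_n(\lambda+r)^{n-2}$ members. Summing over $i,i'$ and $r$, we obtain
$$\sum\nolimits_k\sqrt{h_k}\le C_n\sum\nolimits_{r\ge0}2^{-r/2}(\lambda+r)^{n-2}\le C_n\lambda^{n-2}.$$
A sufficiently fine sample of a continuous orbit has no switches, and refining a sample does not decrease its length. This proves the theorem for (4).

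*Step 3: Counting switches.* In discrete time, fix $i\ne j$ and consider two switches from largest index $i$ to largest index $j$, starting at times $t<u$. Write $x=x_t$, $x'=x_{t+1}$, $y=x_u$ and $A=A_t$. Decompose
$$x'=x'_je_j+(1-x'_j)v,\qquad y=y_je_j+(1-y_j)w,$$
where $v,w\in\Delta_n$ vanish in coordinate $j$.

The quantity $x'_jD(e_j,x)+(1-x'_j)D(v,x)-D(x',x)$ equals the binary entropy of $x'_j$, so it is at most $\log2$. Since $D(\cdot,x)-A$ is convex and $A(v)\ge0$, it follows that
$$x'_jA(e_j)\le A(x')+\log2.$$
Since $A$ is convex, $0\le A\le D(\cdot,x)$ and $y_j\le x'_j$, we deduce
$$A(y)\le A(x')+\log2+(1-y_j)D(w,x).$$
Moreover,
$$(1-y_j)D(w,x)=\sum_{l\ne j}\varphi(y_l,x_l)+x_j-y_j-(1-y_j)\log(1-y_j)\le\sum_{l\ne j}\varphi(y_l,x_l)+\omega.$$
Combining these two bounds with (8) gives
$$D(y,x')\le\log2+\omega+\sum\nolimits_{l\ne j}\varphi(y_l,x_l).$$
By (2), we have $\varphi(y_i,x_i)\le\omega$ and $D(y,x')\ge2(\sqrt{1-\omega}-\sqrt\omega)^2>1.6$. Therefore
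$$\sum\nolimits_{l\ne i,j}\varphi(y_l,x_l)>1/2. \tag{15}$$

Apply Lemma 4 with $\Lambda=1/\delta$ to these $n-2$ coordinates, along the starting points of all switches from $i$ to $j$. By (15), no two such switches have the same colors in all $n-2$ coordinates. Summing over $i,j$ shows that there are at most $C_n\lambda^{n-2}$ switches, and (13) completes the proof. ∎

## Appendix C: Construction of Long Orbits

For $c\in\mathbb R^n$, let $v_c$ be the replicator field of the linear potential $\langle c,\cdot\rangle$. Thus $v_c(x)_i=x_i(\langle c,x\rangle-c_i)$, and its orbits satisfy $x_i(\tau)\propto x_i(0)e^{-c_i\tau}$. Write $\operatorname{osc}c=\max_ic_i-\min_ic_i$. If $\operatorname{osc}c>0$, then $\langle c,v_c(x)\rangle<0$ on $\Delta_n^\circ$, since this quantity is minus a variance.

**Definition 2.** A *chain* is a continuous path $x\colon[0,T]\to\Delta_n^\circ$ with nodes $0=\tau_0<\dots<\tau_J=T$ that follows a field $v_{c_k}$ with $\operatorname{osc}c_k>0$ on each $[\tau_{k-1},\tau_k]$. Its *span* is $\sum_k(\tau_k-\tau_{k-1})\operatorname{osc}c_k$. The chain is *admissible* if, for some $\gamma>0$,
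$$\langle c_k,x(\tau)-x(\tau_k)\rangle\le-\gamma(\tau-\tau_k)\quad\text{for all }k\text{ and }\tau\in[\tau_k,T].$$

Every one-piece chain is admissible. Adding a constant to all entries of $c_k$ does not change the chain, and multiplying $c_k$ by a positive number only changes its speed. Neither operation affects span or admissibility. We may therefore normalize a chain so that $\operatorname{osc}c_k=1$ and $\langle c_k,x(\tau_k)\rangle=0$. Its duration then equals its span, and $|\langle c_k,\cdot\rangle|\le1$ on $\Delta_n$.

We first realize admissible chains as approximate orbits. A Euclidean realization result of this kind appears in [23].

**Lemma 5.** *If $x$ is an admissible chain, there is a real-analytic convex $F$ on $\mathbb R^n$ whose replicator orbit from $x(0)$ has total variation greater than $\mathrm{TV}(x)/2$. The same holds for (5) and (6) with every sufficiently small constant step.*

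*Proof.* Normalize the chain. We define affine functions $L_k=\alpha_k+\mu_k\langle c_k,\cdot\rangle$ with $\mu_k>0$ by backward induction, starting from $L_J=\langle c_J,\cdot\rangle$. Given $L_{k+1},\dots,L_J$, put $P=\max_{l>k}L_l$ and $\alpha_k=P(x(\tau_k))$.

The function $P(x(\tau))$ is Lipschitz. For some $\gamma>0$, the quantity $\langle c_k,x(\tau)\rangle$ is at least $\gamma(\tau_k-\tau)$ on $[\tau_{k-1},\tau_k]$ and at most $-\gamma(\tau-\tau_k)$ on $[\tau_k,T]$. Hence, for large $\mu_k$, along the chain,
$$L_k>P\ \text{ on }[\tau_{k-1},\tau_k),\qquad L_k<P\ \text{ on }(\tau_k,T].$$
At $x(\tau_k)$, both $\langle c_k,v_{c_k}\rangle$ and $\langle c_k,v_{c_{k+1}}\rangle$ are negative, the latter by admissibility. Increasing $\mu_k$ further, we ensure that $L_k-L_{k+1}$ strictly decreases along both fields at this point.

Call $L_k$ *active* at a point if it attains $\max_lL_l$ there. By construction, exactly $L_k$ and $L_{k+1}$ are active at $x(\tau_k)$ for $0<k<J$. At all other points of piece $k$, only $L_k$ is active.

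Now set
$$F_\beta=\beta^{-1}\log\sum\nolimits_ke^{\beta L_k}.$$
This function is real-analytic and convex. Its replicator field is a convex combination of the fields $\mu_kv_{c_k}$. As $\beta\to\infty$, the weight of $L_k$ tends to zero uniformly near any point where $L_k$ is inactive.

The orbits of $F_\beta$ from $x(0)$ are uniformly Lipschitz. Let $y$ be any subsequential uniform limit on $[0,T']$, where $T'=\sum_k(\tau_k-\tau_{k-1})/\mu_k$. For almost every time, $\dot y$ lies in the convex hull of the active fields at $y$. Thus $y$ follows the chain as long as only one function is active. Near an interior node $x(\tau_k)$, the difference $L_k-L_{k+1}$ strictly decreases along every allowed velocity. So after reaching that node, $y$ immediately enters the region where only $L_{k+1}$ is active, and it follows the next piece.

Hence $y$ is the chain with piece $k$ traversed at speed $\mu_k$. Total variation is lower semicontinuous under uniform convergence, so $F=F_\beta$ works for large $\beta$.

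Finally, $F$ has a bounded Hessian, so it is relatively smooth on $\Delta_n$. Write $x(\xi)_i=e^{\xi_i}/\sum_le^{\xi_l}$. Then (5) and (6) are the explicit and implicit Euler schemes for the globally Lipschitz equation $\dot\xi=-\nabla F(x(\xi))$. Both converge uniformly on $[0,T']$ as the step tends to zero, and lower semicontinuity applies again. ∎

The next lemma uses one extra action to make a concatenation of admissible chains admissible.

**Lemma 6.** *Let $S\ge2$. Let $x$ be a concatenation of $N$ admissible chains in $\Delta_n^\circ$, each of span at most $S$, and suppose that $\min_ix_i(0)\ge1/S$. Put $S'=\exp_{3N}(S)$. Then there is an admissible chain $\tilde x$ in $\Delta_{n+1}^\circ$ with span at most $S'$, initial coordinates at least $1/S'$, and $\mathrm{TV}(\tilde x)\ge\mathrm{TV}(x)/2$.*

*Proof.* Normalize the $N$ chains and call them *blocks*. Define
$$b_N=\tfrac12,\qquad b_{r-1}=\tfrac14b_r\,e^{-8S/b_r},\qquad M_r=4/b_r\ge8.$$
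We construct $\tilde x=((1-z)x,z)$, starting from $z=b_0$. Put $\zeta=\log(z/(1-z))$.

In block $r$, replace each vector $c_k$ by $\tilde c_k=(c_k,-M_r)$. The component $x$ then follows its original path, while
$$\dot\zeta=M_r+\langle c_k,x\rangle\in[M_r-1,M_r+1].$$
If the block starts at $z=b_{r-1}$, it therefore ends with
$$z\le e^\zeta\le2b_{r-1}e^{2M_rS}=b_r/2.$$
After the block, insert a *pause* with vector $(0,\dots,0,-1)$. It keeps $x$ fixed and lasts until $z=b_r$. Throughout the construction, $z\le1/2$ and $\dot z$ is bounded below by a positive constant.

We check admissibility. The condition holds for each pause because $z$ keeps increasing. For a piece of block $r$ that ends at time $\tau_k$, the normalization gives
$$\langle\tilde c_k,\tilde x(\tau)-\tilde x(\tau_k)\rangle=(1-z(\tau))\langle c_k,x(\tau)\rangle-M_r\big(z(\tau)-z(\tau_k)\big).$$
For the rest of block $r$ and the following pause, $\langle c_k,x(\tau)\rangle\le0$. The right side is then at most a negative multiple of $\tau-\tau_k$. At all later times, $z(\tau)-z(\tau_k)\ge b_r/2$, so the right side is at most $1-2=-1$. Since the total duration is finite, $\tilde x$ is admissible.

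On every piece, the oscillation of the driving vector is at most $2\dot\zeta$. The span is therefore at most $2\log(1/b_0)\le1/b_0$. If $U\ge S$ and $1/b_r\le U$, then
$$1/b_{r-1}\le4Ue^{8U^2}\le\exp_3(U).$$
Hence $1/b_0\le S'$. The initial coordinates are at least $\min\{b_0,1/(2S)\}\ge1/S'$.

Finally, for any two points of the lifted path,
$$\|\tilde x-\tilde x'\|_1=\|(1-z)x-(1-z')x'\|_1+|z-z'|\ge(1-z)\|x-x'\|_1.$$
Since $z\le1/2$, this proves the bound on total variation. ∎

*Proof of Theorem 3.* Let $\lambda=\log^*(1/\delta)$. If $\lambda<6n$, start at the barycenter and take $F(x)=-x_1$. The orbit converges to $e_1$ and has total variation at least $1$, which suffices. Otherwise, set $N=\lfloor\lambda/(6n)\rfloor\ge\lambda/(12n)$.

We construct, for each $d\ge2$, an admissible chain in $\Delta_d^\circ$ with span at most $S_d$, initial coordinates at least $1/S_d$, and total variation at least $(N/2)^{d-2}$, where
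$$S_2=4,\qquad S_{d+1}=\exp_{6N}(S_d).$$
For $d=2$, take the single piece from $(1/4,3/4)$ to $(3/4,1/4)$. It has span $2\log3$ and total variation $1$.

Suppose that the chain $x\colon[0,T]\to\Delta_d^\circ$ has been constructed. Its endpoints differ, because $\langle c_1,x(T)\rangle\le\langle c_1,x(\tau_1)\rangle<\langle c_1,x(0)\rangle$. The vector $c=\log x(T)-\log x(0)$ drives a single piece from $x(T)$ back to $x(0)$ in unit time. Up to an additive constant, $c=-\sum_k(\tau_k-\tau_{k-1})c_k$, so this return piece has span at most $S_d$.

Traverse $x$ and the return piece alternately, $N$ times each. The result is a concatenation of $2N$ admissible chains with total variation at least $N\,\mathrm{TV}(x)$. Lemma 6 now gives the required chain in $\Delta_{d+1}^\circ$.

For $d=n$, we have
$$\log^*S_n\le2+6N(n-2)<\lambda,$$
so $S_n<1/\delta$ and all initial coordinates exceed $\delta$. The total variation is at least $(N/2)^{n-2}\ge(\lambda/(24n))^{n-2}$. Lemma 5 completes the proof. ∎

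## References

[1] P. D. Taylor and L. B. Jonker, "Evolutionary stable strategies and game dynamics," *Math. Biosci.*, vol. 40, 1978.

[2] A. Beck and M. Teboulle, "Mirror descent and nonlinear projected subgradient methods for convex optimization," *Oper. Res. Lett.*, vol. 31, 2003.

[3] P. Manselli and C. Pucci, "Maximum length of steepest descent curves for quasi-convex functions," *Geom. Dedicata*, vol. 38, 1991.

[4] A. Daniilidis, O. Ley, and S. Sabourau, "Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions," *J. Math. Pures Appl.*, vol. 94, 2010.

[5] A. Daniilidis, G. David, E. Durand-Cartagena, and A. Lemenant, "Rectifiability of self-contracted curves in the Euclidean space and applications," *J. Geom. Anal.*, vol. 25, 2015.

[6] C. Gupta, S. Balakrishnan, and A. Ramdas, "Path length bounds for gradient descent and flow," *J. Mach. Learn. Res.*, vol. 22, 2021.

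[7] A. Böhm and A. Daniilidis, "Ubiquitous algorithms in convex optimization generate self-contracted sequences," arXiv:2003.04201, 2020.

[8] E. Stepanov and Y. Teplitskaya, "Self-contracted curves have finite length," *J. London Math. Soc.*, vol. 96, 2017.

[9] A. Daniilidis, R. Deville, E. Durand-Cartagena, and L. Rifford, "Self-contracted curves in Riemannian manifolds," *J. Math. Anal. Appl.*, vol. 457, 2018.

[10] V. Zolotov, "Sets with small angles in self-contracted curves," arXiv:1804.00234, 2018.

[11] N. Lebedeva, S. Ohta, and V. Zolotov, "Self-contracted curves in spaces with weak lower curvature bound," *Int. Math. Res. Not.*, 2021.

[12] F. Alvarez, J. Bolte, and O. Brahic, "Hessian Riemannian gradient flows in convex programming," *SIAM J. Control Optim.*, vol. 43, 2004.

[13] P. Mertikopoulos, E. V. Belmega, A. L. Moustakas, and S. Lasaulce, "Distributed learning policies for power allocation in multiple access channels," arXiv:1103.3541, 2011.

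[14] H. H. Bauschke, J. Bolte, and M. Teboulle, "A descent lemma beyond Lipschitz gradient continuity: First-order methods revisited and applications," *Math. Oper. Res.*, vol. 42, 2017.

[15] E. K. Ryu, "Nesterov flow may travel infinitely long to converge to a minimizer," arXiv:2604.06651, 2026.

[16] J. Bolte and E. Pauwels, "Curiosities and counterexamples in smooth convex optimization," *Math. Program.*, vol. 195, 2022.

[17] H. Chen and A. M.-C. So, "On the iterate convergence of Bregman projected gradient method," arXiv:2608.05035, 2026.

[18] H. Chen, J. Fan, and A. M.-C. So, "A unified framework for iterate convergence of Bregman proximal methods," arXiv:2608.05536, 2026.

[19] J. Bolte, A. Daniilidis, O. Ley, and L. Mazet, "Characterizations of Łojasiewicz inequalities: Subgradient flows, talweg, convexity," *Trans. Amer. Math. Soc.*, vol. 362, 2010.

[20] G. Chen and M. Teboulle, "Convergence analysis of a proximal-like minimization algorithm using Bregman functions," *SIAM J. Optim.*, vol. 3, 1993.

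[21] G. Matz and P. Duhamel, "Information geometric formulation and interpretation of accelerated Blahut–Arimoto-type algorithms," in *Proc. IEEE Information Theory Workshop*, 2004.

[22] B. Birnbaum, N. R. Devanur, and L. Xiao, "Distributed algorithms via gradient descent for Fisher markets," in *Proc. ACM Conf. Electronic Commerce*, 2011.

[23] E. Durand-Cartagena and A. Lemenant, "Self-contracted curves are gradient flows of convex functions," *Proc. Amer. Math. Soc.*, vol. 147, 2019.
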